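\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\W}{W_0^{1,p}}
\newcommand{\intO}{\int_\Omega}
\newcommand{\C}{C^1(\overline{\Omega})}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}_f}
\newcommand{\Pic}{\mathcal{R}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\title{On uniqueness of solutions in the antimaximum principle
for the $p$-Laplacian\footnote{AMS Subject Classifications: 35J92, 35A02, 35B50, 35P30}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Dirichlet problem for $-\Delta_p u=\lambda|u|^{p-2}u+f$ with a
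non-negative source $f\in L^\gamma(\Omega)$, $\gamma>N$. If $\lambda$ is slightly larger
than the first eigenvalue $\lambda_1$, then all solutions are negative, and Bobkov asked
whether there is only one of them. We prove that this is so if $1<p\le2$, and also if $p>2$
and $f$ is bounded near the critical set of the first eigenfunction. For $p>2$ the answer
is negative in general. In a ball of any dimension we construct a source with a single,
arbitrarily weak singularity for which the problem has at least three solutions along a
sequence of parameters decreasing to $\lambda_1$.

\smallskip
\noindent{\bf keywords}: $p$-Laplacian, antimaximum principle, uniqueness, Picone's
identity, weighted Poincar\'e inequality, bifurcation from infinity
\end{abstract}

\section{Introduction}

This paper deals with the number of solutions of the problem
\begin{equation*}
\left\{
\begin{aligned}
-&\Delta_p u=\lambda|u|^{p-2}u+f(x) &&\text{in }\Omega,\\
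&u=0 &&\text{on }\partial\Omega,
\end{aligned}
\right.
\tag{$P;\lambda,f$}
\end{equation*}
where $\Omega\subset\R^N$ ($N\ge1$) is a bounded domain of class $C^{1,1}$,
$1<p<\infty$, $\lambda\in\R$, and $f\in L^\gamma(\Omega)$ with a fixed
$\gamma\in(N,\infty)$.

Here $\Delta_pu=\dv(|\nabla u|^{p-2}\nabla u)$. We write $\W$ for $\W(\Omega)$,
$\|\cdot\|_r$ for the norm of $L^r(\Omega)$, and $d(x)$ for the distance from $x$ to
$\partial\Omega$. Since $\gamma>N$, the embedding of $\W$ into
$L^{\gamma/(\gamma-1)}(\Omega)$ is compact. A solution of $(P;\lambda,f)$ is a function
$u\in\W$ such that
$$
\intO|\nabla u|^{p-2}\nabla u\cdot\nabla\psi\,dx
=\intO\left(\lambda|u|^{p-2}u+f\right)\psi\,dx
\quad\text{for all }\psi\in\W .
$$
By homogeneity, the number of solutions does not change if $f$ is multiplied by a positive
constant.

The first eigenvalue
$\lambda_1=\min\{\|\nabla u\|_p^p:\,u\in\W,\ \|u\|_p=1\}$ is simple and isolated
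\cite{Anane}. Its positive eigenfunction $\varphi_1$, normalized by $\|\varphi_1\|_p=1$,
belongs to $\C$ and has a non-zero normal derivative on $\partial\Omega$ \cite{Vazquez}.
Hence $\varphi_1/d$ lies between two positive constants, and the critical set
$$
Z:=\{x\in\overline\Omega:\ \nabla\varphi_1(x)=0\}
$$
is a non-empty compact subset of $\Omega$.

\smallskip
Let $f\ge0$, $f\not\equiv0$. For $\lambda<\lambda_1$ the solutions of $(P;\lambda,f)$ are
positive, and the convexity argument of D\'iaz and Sa\'a \cite{DS} gives uniqueness.
On the other side of $\lambda_1$ the \emph{antimaximum principle} holds: if
$\lambda-\lambda_1>0$ is small, then every solution is negative. It is due to Cl\'ement and
Peletier \cite{CP} for $p=2$ and to Fleckinger et al.\ \cite{FGTT} for all $p>1$; see
\cite{BDI,BT} for later developments. Recently, Bobkov \cite{Bobkov} proved that all
solutions have the same leading term as $\lambda\searrow\lambda_1$, and that ordered,
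distinct sources produce ordered solutions there. In \cite[Section~1.3]{Bobkov} he posed
the following open problem.

\begin{quote}
\emph{For $p\ne2$ and $0\le f\in L^\gamma(\Omega)$, $f\not\equiv0$, is the solution of
$(P;\lambda,f)$ unique for all $\lambda>\lambda_1$ close to $\lambda_1$?}
\end{quote}

Above $\lambda_1$ the source enters the D\'iaz--Sa\'a inequality with the unfavourable
sign. Topological methods give continua of solutions bifurcating from infinity at
$\lambda_1$ (see Dr\'abek et al.\ \cite{DGTU}), but they do not show that these continua
are curves. The implicit function theorem has been used for bifurcation from the first
eigenvalue in the radial setting \cite{GMS}. In a general domain it is obstructed by the
degeneracy of the linearized operator on $Z$. The closest uniqueness result we know is
that of Brasco and Lindgren \cite{BL} on extremals of Poincar\'e--Sobolev inequalities with
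exponent slightly above $p>2$. It rests on the estimates of Damascelli and Sciunzi
\cite{DSc} for negative powers of the gradient, in which the right-hand side of the
equation is differentiated. This is not possible for a merely measurable source.

\smallskip
We answer the question for every $p$. The answer is affirmative for $p<2$. For $p>2$ it is
affirmative for bounded sources, and it is negative in general, however slowly the source
is allowed to blow up. For the affirmative part we apply Picone's identity to two
solutions, keep its remainder, and control this remainder by a weighted Poincar\'e
inequality. For the negative part we use the fact that, when $p>2$, a solution which is
almost flat on a small set cannot minimize the energy.

\smallskip
We will use the following four known results.

\begin{theorem}[{\cite[Propositions~A.1, A.3]{BT}}]\label{thm:reg}
Let $\{\mu_n\}\subset\R$ and $\{f_n\}\subset L^\gamma(\Omega)$ be bounded, and let $u_n$ be
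a solution of $(P;\mu_n,f_n)$. If $\{u_n\}$ is bounded in $\W$, then it is bounded in
$C^{1,\beta}(\overline\Omega)$ for some $\beta\in(0,1)$.
\end{theorem}

\begin{theorem}[{\cite{AH,FGTT}, \cite[Corollary~2.19]{BT}}]\label{thm:res}
If $f\ge0$ and $f\not\equiv0$, then $(P;\lambda_1,f)$ has no solution.
\end{theorem}

\begin{theorem}[{\cite{CM}, see also \cite{ACF}}]\label{thm:CM}
Let $p>2$, let $U\subset\R^N$ be open, and let $v\in W^{1,p}_{\rm loc}(U)$ be a weak
solution of $-\Delta_pv=g$ with $g\in L^\infty_{\rm loc}(U)$. Then
$|\nabla v|^{p-2}\nabla v\in W^{1,2}_{\rm loc}(U;\R^N)$.
\end{theorem}

\begin{theorem}[{\cite{BS}}]\label{thm:BS}
There is $C=C(\Omega)$ such that every bounded $h\in C^1(\Omega)$, with mean value
$h_\Omega$, satisfies
$$
\intO(h-h_\Omega)^2\,dx\le C\intO d^2|\nabla h|^2\,dx .
$$
\end{theorem}

For $N=1$ the last two statements are elementary.

\section{Main results}

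For $p>2$ the following assumption on the source turns out to be decisive:
\begin{itemize}
\item[{\bf (B)}] $f\in L^\infty(U)$ for some open set $U$ with $Z\subset U\subset\Omega$.
\end{itemize}
We begin with the uniqueness result.

\begin{theorem}\label{thm:unique}
Let $f\ge0$, $f\not\equiv0$. Assume that one of the following cases holds:
\begin{itemize}
\item[{\rm(i)}] $1<p\le2$;
\item[{\rm(ii)}] $p>2$ and {\bf (B)} is satisfied.
\end{itemize}
Then there is $\delta>0$ such that $(P;\lambda,f)$ has exactly one solution for every
$\lambda\in(\lambda_1,\lambda_1+\delta)$. In case {\rm(i)}, $\delta$ depends only on
$\Omega$, $p$, $\gamma$ and a positive lower bound for
$\|f\|_\gamma^{-1}\intO f\varphi_1\,dx$.
\end{theorem}

Nothing is assumed about the structure of $Z$. In particular, $\Omega\setminus Z$ may be
disconnected, as it is for an interval or an annulus.

If $f$ changes sign, there may be solutions which stay bounded as $\lambda\to\lambda_1$
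(see \cite{DGTU}). Still, the solutions which bifurcate from infinity form a single curve
on each side of $\lambda_1$.

\begin{theorem}\label{thm:large}
Let $f$ be of arbitrary sign with $\intO f\varphi_1\,dx\ne0$, and assume {\rm(i)} or
{\rm(ii)} of Theorem~\ref{thm:unique}. Then there are $R,\delta>0$ such that for
$0<|\lambda-\lambda_1|<\delta$ the problem $(P;\lambda,f)$ has exactly one solution
$u_\lambda$ with $\|\nabla u_\lambda\|_p>R$. The map $\lambda\mapsto u_\lambda$ is
continuous into $\C$, and $\|\nabla u_\lambda\|_p\to\infty$ as $\lambda\to\lambda_1$.
\end{theorem}

The next theorem shows that {\bf (B)} cannot be replaced by any growth condition which
admits unbounded sources. Note that $Z=\{0\}$ for a ball centered at the origin.

\begin{theorem}\label{thm:three}
Let $\Omega$ be the unit ball of $\R^N$, $N\ge1$, and let $\Phi:(0,1)\to(0,\infty)$ be any
function with $\Phi(r)\to\infty$ as $r\to0$. There is a radial function
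$f\in C^\infty(\overline\Omega\setminus\{0\})$, which belongs to $L^\gamma(\Omega)$ for all
$\gamma<\infty$ and satisfies
$$
0\le f(x)\le\Phi(|x|),\qquad f\not\equiv0,
$$
with the following property. For every $p>2$ there is a sequence
$\mu_n\searrow\lambda_1$ such that each problem $(P;\mu_n,f)$ has at least three radial
solutions.
\end{theorem}

Finally, the exponent $p=2$ is a threshold in every domain: the uniformity of $\delta$
stated in Theorem~\ref{thm:unique} for $p\le2$ always fails for $p>2$.

\begin{proposition}\label{prop:any}
Let $p>2$ and let $\Omega$ be arbitrary. There are $\mu_n\searrow\lambda_1$ and
non-negative $f_n\in L^\infty(\Omega)$ such that $f_n\to\varphi_1^{p-1}$ in
$L^\gamma(\Omega)$ for all $\gamma<\infty$, and each problem $(P;\mu_n,f_n)$ has at least
two solutions.
\end{proposition}

We do not know whether a single source as in Theorem~\ref{thm:three} exists in every
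domain.

\smallskip
In Section~\ref{sec:var} we construct solutions by constrained minimization and describe
large solutions. Section~\ref{sec:poincare} contains the weighted Poincar\'e inequality.
The uniqueness results are proved in Section~\ref{sec:unique}, and the multiplicity results
in Section~\ref{sec:mult}. Appendix~\ref{app:picone} recalls Picone's identity with a
remainder. In Appendix~\ref{app:grad} we estimate a negative power of the gradient for
equations with a measurable right-hand side. Throughout, $c$ and $C$ denote positive
constants independent of $n$.

\section{Variational solutions and large solutions}\label{sec:var}

Let $\intO f\varphi_1\,dx\ne0$. Put
$$
H_\lambda(w):=\|\nabla w\|_p^p-\lambda\|w\|_p^p,\qquad
\A:=\Big\{w\in\W:\ \intO fw\,dx=1\Big\},
$$
and $m(\lambda):=\inf_{\A}H_\lambda$. Following \cite{BDI}, define
$$
\lambda_f^*:=\inf\Big\{\|\nabla\psi\|_p^p:\ \psi\in\W,\ \|\psi\|_p=1,\
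\intO f\psi\,dx=0\Big\}.
$$
If $w$ is a critical point of $H_\lambda$ on $\A$, then
$-\Delta_pw-\lambda|w|^{p-2}w=H_\lambda(w)f$, the Lagrange multiplier being found by
testing with $w$. Thus, if $H_\lambda(w)\ne0$, then
\begin{equation}\label{eq:wtou}
u=\sgn(H_\lambda(w))\,|H_\lambda(w)|^{-\frac1{p-1}}\,w
\end{equation}
solves $(P;\lambda,f)$. Since $w=u/\intO fu\,dx$, different critical points give different
solutions. We call $u$ a \emph{variational solution} if $w$ is a minimizer.

\begin{lemma}\label{lem:var}
Let $\intO f\varphi_1\,dx\ne0$. Then:
\begin{itemize}
\item[{\rm(i)}] $\lambda_f^*>\lambda_1$, and $\liminf\lambda^*_{f_n}\ge\lambda_f^*$
whenever $f_n\rightharpoonup f$ in $L^\gamma(\Omega)$;
\item[{\rm(ii)}] for $\lambda<\lambda_f^*$ the functional $H_\lambda$ is coercive on $\A$,
and $m(\lambda)$ is attained, is continuous in $\lambda$, and has the sign of
$\lambda_1-\lambda$;
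\item[{\rm(iii)}] variational solutions exist for $\lambda<\lambda_f^*$,
$\lambda\ne\lambda_1$, and their norms in $\W$ tend to infinity as $\lambda\to\lambda_1$;
\item[{\rm(iv)}] if $\mu_n\to\lambda<\lambda_f^*$, $\lambda\ne\lambda_1$, and $u_n$ is a
variational solution of $(P;\mu_n,f)$, then a subsequence converges in $\C$ to a
variational solution of $(P;\lambda,f)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $\|\psi_n\|_p=1$, $\intO f_n\psi_n\,dx=0$, and let $\{\psi_n\}$ be bounded in
$\W$. By compactness of the embeddings, any weak limit point $\psi$ satisfies
$\|\psi\|_p=1$ and $\intO f\psi\,dx=0$. This gives the lower semicontinuity. With $f_n=f$
it also shows that $\lambda_f^*$ is attained. Since $\lambda_1$ is simple and
$\pm\varphi_1$ are not admissible, $\lambda_f^*>\lambda_1$.

(ii) Suppose that $w_n\in\A$, $\|\nabla w_n\|_p\to\infty$ and $H_\lambda(w_n)\le C$. A weak
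limit point $\psi$ of $w_n/\|\nabla w_n\|_p$ satisfies $\intO f\psi\,dx=0$ and
$\|\nabla\psi\|_p^p\le1\le\lambda\|\psi\|_p^p$, which is impossible for
$\lambda<\lambda_f^*$. So $H_\lambda$ is coercive, and its infimum is attained by weak
lower semicontinuity. The function $m$ is finite and concave on $(-\infty,\lambda_f^*)$,
hence continuous. Its sign follows from the definition of $\lambda_1$ and from
$\varphi_1/\intO f\varphi_1\,dx\in\A$.

(iii) This follows from (ii) and \eqref{eq:wtou}, because $\|\nabla w\|_p\ge c$ on $\A$.

(iv) Let $w_n$ be the corresponding minimizers, and fix
$\lambda'\in(\lambda,\lambda_f^*)$. For large $n$ we have
$H_{\lambda'}(w_n)\le m(\mu_n)\le C$, so $\{w_n\}$ is bounded. A weak limit point $w$ lies
in $\A$ and satisfies $H_\lambda(w)\le\lim m(\mu_n)=m(\lambda)$. As $m(\lambda)\ne0$, a
subsequence of $\{u_n\}$ converges weakly to a variational solution. By
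Theorem~\ref{thm:reg} it converges in $\C$.
\end{proof}

\begin{remark}\label{rem:radial}
If $\Omega$ is a ball and $f$ is radial, then all of the above holds, with the same proof,
for $\A$ restricted to radial functions (even functions if $N=1$). Indeed, $\varphi_1$ is
radial, and averaging test functions over $O(N)$ shows that a critical point in the radial
class is a critical point on $\A$.
\end{remark}

If $v_n\in\W\cap\C$ and $v_n\to\varphi_1$ in $\C$, then
$|v_n-\varphi_1|\le\|\nabla(v_n-\varphi_1)\|_\infty\,d$, and therefore
\begin{equation}\label{eq:ratio}
v_n/\varphi_1\to1\quad\text{uniformly in }\Omega .
\end{equation}
The next lemma extends \cite[Theorem~2.2]{Bobkov} to sources of arbitrary sign and to both
sides of $\lambda_1$. The proof is the one given there.

\begin{lemma}\label{lem:asympt}
Let $\{f_n\}$ be bounded in $L^\gamma(\Omega)$, let $\mu_n\to\lambda_1$, and let $u_n$ be a
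solution of $(P;\mu_n,f_n)$ with $\|\nabla u_n\|_p\to\infty$. Then
$t_n:=\|u_n\|_p\to\infty$, and along a subsequence there is $\sigma\in\{-1,1\}$ such that
\begin{equation}\label{eq:asympt}
\frac{\sigma u_n}{t_n}\to\varphi_1\ \text{ in }\C,\qquad
(\lambda_1-\mu_n)\,t_n^{p-1}=\sigma\intO f_n\varphi_1\,dx+o(1).
\end{equation}
\end{lemma}

\begin{proof}
Testing with $u_n$ gives $\|\nabla u_n\|_p^p\le\mu_nt_n^p+C\|\nabla u_n\|_p$. Hence
$t_n\to\infty$ and $\|\nabla u_n\|_p^p/t_n^p\to\lambda_1$. Since $u_n/t_n$ solves
$(P;\mu_n,t_n^{1-p}f_n)$, Theorem~\ref{thm:reg} and the simplicity of $\lambda_1$ give the
first assertion in \eqref{eq:asympt}. Put $v_n=\sigma u_n/t_n$. We test the equation for
$v_n$ with $\varphi_1^p/v_n^{p-1}$ and use Lemma~\ref{lem:picone}. We also test it with
$v_n$ and use $\|\nabla v_n\|_p^p\ge\lambda_1$. This yields
$$
\sigma\intO f_n\frac{\varphi_1^p}{v_n^{p-1}}\,dx
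\le(\lambda_1-\mu_n)\,t_n^{p-1}\le\sigma\intO f_nv_n\,dx ,
$$
and the second assertion follows from \eqref{eq:ratio}.
\end{proof}

\section{A weighted Poincar\'e inequality}\label{sec:poincare}

We call a sequence $\{f_n\}$ \emph{admissible} if it is bounded in $L^\gamma(\Omega)$ and,
in the case $p>2$, also bounded in $L^\infty(U)$ for a fixed open set $U$ with
$Z\subset U\subset\Omega$. Let $\mathcal X$ be the set of $h\in C^1(\Omega)$ for which $h$
and $d\,|\nabla h|$ are bounded.

\begin{proposition}\label{prop:poincare}
Let $\{f_n\}$ be admissible, $\mu_n\to\lambda_1$ and $\varepsilon_n\to0$. Let $v_n$ be a
solution of $(P;\mu_n,\varepsilon_nf_n)$, and assume that $v_n\to\varphi_1$ in $\C$. Put
$$
\omega_n:=
\begin{cases}
d^2 &\text{if }1<p\le2,\\
d^2|\nabla v_n|^{p-2} &\text{if }p>2.
\end{cases}
$$
Then there is $C>0$ such that, for all large $n$, we have $\omega_n>0$ a.e.\ in $\Omega$ and
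\begin{equation}\label{eq:poincare}
\min_{\ell\in\R}\intO|f_n|\,d\,(h-\ell)^2\,dx\le C\intO\omega_n|\nabla h|^2\,dx
\quad\text{for all }h\in\mathcal X .
\end{equation}
\end{proposition}

\begin{proof}
If $k\in\mathcal X$, then $dk^2\in W_0^{1,1}(\Omega)$. The embedding of this space into
$L^{N/(N-1)}(\Omega)$ (into $L^\infty(\Omega)$ if $N=1$) gives
\begin{equation}\label{eq:sobolev}
\intO|f_n|\,d\,k^2\,dx\le C\|f_n\|_N\intO|\nabla(dk^2)|\,dx
\le C\intO\left(k^2+d^2|\nabla k|^2\right)dx .
\end{equation}
For $p\le2$ we take $k=h-h_\Omega$ and apply Theorem~\ref{thm:BS}.

Let $p>2$. We may assume that $\overline U\subset\Omega$. Choose $\eta\in C_c^\infty(U)$
with $0\le\eta\le1$ and $\eta=1$ on an open set $U_0\supset Z$, and let $K$ be the support
of $\nabla\eta$. For large $n$,
\begin{equation}\label{eq:lower}
|\nabla v_n|\ge c\ \text{ in }\overline\Omega\setminus U_0,
\qquad
-\Delta_pv_n=\mu_nv_n^{p-1}+\varepsilon_nf_n\ge c\ \text{ in }U .
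\end{equation}
The functions $\mu_nv_n^{p-1}$ are bounded in $C^1(\overline U)$ and bounded away from
zero there, while $\varepsilon_nf_n\to0$ in $L^\infty(U)$. So
Proposition~\ref{prop:grad} applies for large $n$. Together with \eqref{eq:lower} it gives
\begin{equation}\label{eq:negative}
\intO|\nabla v_n|^{2-p}\,dx\le C .
\end{equation}
In particular, $\omega_n>0$ a.e. Fix $h\in\mathcal X$ and write
$E=\intO\omega_n|\nabla h|^2\,dx$.

\smallskip
\noindent{\bf Step 1: the set $K$.}
Cover $K$ by finitely many open balls $D_j$ whose closures lie in $\Omega\setminus Z$.
Choose a smooth connected open set $D$ with $\bigcup D_j\subset D$ and
$\overline D\subset\Omega$. After subtracting a constant we may assume that
$\int_Dh\,dx=0$. By the $L^1$ Poincar\'e inequality, the Cauchy--Schwarz inequality and
\eqref{eq:negative},
$$
\int_D|h|\,dx\le C\int_D|\nabla h|\,dx\le CE^{1/2}.
$$
Since $\omega_n\ge c$ on each $D_j$ for large $n$, the $L^2$ Poincar\'e inequality on these
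balls gives
\begin{equation}\label{eq:K}
\int_Kh^2\,dx\le C\sum_j\bigg(\int_{D_j}|\nabla h|^2\,dx
+\Big(\int_{D_j}|h|\,dx\Big)^2\bigg)\le CE .
\end{equation}

\smallskip
\noindent{\bf Step 2: near $Z$.}
Testing the equation for $v_n$ with $\eta^2h^2$ and using \eqref{eq:lower}, we get
$$
c\intO\eta^2h^2\,dx\le2\intO|\nabla v_n|^{p-1}\,|\eta h|\,
\big(\eta|\nabla h|+|h||\nabla\eta|\big)\,dx .
$$
Since $|\nabla v_n|\le C$ and $|\nabla v_n|^{2p-2}\le C\omega_n$ in $U$, the
Cauchy--Schwarz inequality and \eqref{eq:K} give $\intO\eta^2h^2\,dx\le CE$. As $\{f_n\}$
is bounded in $L^\infty(U)$, it follows that $\intO|f_n|\,d\,(\eta h)^2\,dx\le CE$.

\smallskip
\noindent{\bf Step 3: away from $Z$.}
Let $k=(1-\eta)h$. By \eqref{eq:lower} and \eqref{eq:K},
$\intO d^2|\nabla k|^2\,dx\le CE$. Since $k=0$ in $U_0$, we have
$|U_0|\,k_\Omega^2\le\intO(k-k_\Omega)^2\,dx$, so Theorem~\ref{thm:BS} gives
$\intO k^2\,dx\le CE$. By \eqref{eq:sobolev}, $\intO|f_n|\,d\,k^2\,dx\le CE$.

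Since $h=\eta h+k$, Steps 2 and 3 prove \eqref{eq:poincare}.
\end{proof}

\section{Proofs of Theorems \ref{thm:unique} and \ref{thm:large}}\label{sec:unique}

Both theorems follow from the next statement.

\begin{proposition}\label{prop:two}
Let $\{f_n\}$ be admissible with $\inf_n|\intO f_n\varphi_1\,dx|>0$, and let
$\mu_n\to\lambda_1$. Let $u_n$ and $\tilde u_n$ be solutions of $(P;\mu_n,f_n)$ such that
$\|\nabla u_n\|_p\to\infty$ and $\|\nabla\tilde u_n\|_p\to\infty$. Then $u_n=\tilde u_n$
for all large $n$.
\end{proposition}

\begin{proof}
Suppose not. Passing to a subsequence, we may assume that $u_n\ne\tilde u_n$ for all $n$,
and that \eqref{eq:asympt} holds for both sequences, with norms $t_n,\tilde t_n$ and signs
$\sigma,\tilde\sigma$. Dividing the two asymptotic formulas, we find
$(t_n/\tilde t_n)^{p-1}\to\sigma/\tilde\sigma$. Hence $\sigma=\tilde\sigma$ and
$t_n/\tilde t_n\to1$. Put
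$$
v_n=\frac{\sigma u_n}{t_n},\qquad w_n=\frac{\sigma\tilde u_n}{t_n},\qquad
\varepsilon_n=\sigma t_n^{1-p}.
$$
Then $v_n$ and $w_n$ solve the same problem $(P;\mu_n,\varepsilon_nf_n)$, both tend to
$\varphi_1$ in $\C$, and $0\ne\varepsilon_n\to0$. By \eqref{eq:ratio} they lie between
$cd$ and $Cd$ for large $n$, and
$$
h_n:=\log(v_n/w_n)\in\mathcal X,\qquad \|h_n\|_\infty\to0,\qquad
Q_n:=\intO|f_n|\,d\,h_n^2\,dx\to0 .
$$

Let $\Pic$ be the Picone expression \eqref{eq:R}. Test the equation for $v_n$ with $v_n$,
test the equation for $w_n$ with $v_n^p/w_n^{p-1}$, and subtract. Then do the same with
$v_n$ and $w_n$ interchanged. The terms containing $\mu_n$ cancel, and we obtain
\begin{align*}
\intO\Pic(v_n,w_n)\,dx&=\varepsilon_nI_n, &
I_n&:=\intO f_nv_n\big(1-e^{(p-1)h_n}\big)\,dx,\\
\intO\Pic(w_n,v_n)\,dx&=\varepsilon_nJ_n, &
J_n&:=\intO f_nv_n\,e^{-h_n}\big(1-e^{-(p-1)h_n}\big)\,dx .
\end{align*}
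By Taylor's formula,
$$
I_n=-(p-1)\intO f_nv_nh_n\,dx+O(Q_n),\qquad
J_n=(p-1)\intO f_nv_nh_n\,dx+O(Q_n).
$$
Since $\Pic\ge0$, we have $I_nJ_n\ge0$. Therefore $|I_n|\le|I_n+J_n|\le CQ_n$, and so
\begin{equation}\label{eq:twobounds}
\intO\Pic(v_n,w_n)\,dx\le C|\varepsilon_n|Q_n,\qquad
\Big|\intO f_nv_nh_n\,dx\Big|\le CQ_n .
\end{equation}

Next we apply \eqref{eq:remainder} with $a=\nabla v_n/v_n$ and $b=\nabla w_n/w_n$, so that
$a-b=\nabla h_n$. If $p\le2$, we use $|a|+|b|\le C/d$. If $p>2$, we use $|a|+|b|\ge|a|$. In
both cases $\Pic(v_n,w_n)\ge c\,\omega_n|\nabla h_n|^2$, with $\omega_n$ as in
Proposition~\ref{prop:poincare}. By that proposition and \eqref{eq:twobounds}, there are
$\ell_n\in\R$ such that
\begin{equation}\label{eq:osc}
\intO|f_n|\,d\,(h_n-\ell_n)^2\,dx\le C\intO\omega_n|\nabla h_n|^2\,dx
\le C|\varepsilon_n|Q_n .
\end{equation}
As $|\intO f_nv_n\,dx|\ge c$ for large $n$, the second bound in \eqref{eq:twobounds}, the
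Cauchy--Schwarz inequality and \eqref{eq:osc} give
$$
c\,|\ell_n|\le\Big|\intO f_nv_nh_n\,dx\Big|+\Big|\intO f_nv_n(h_n-\ell_n)\,dx\Big|
\le CQ_n+C\big(|\varepsilon_n|Q_n\big)^{1/2}.
$$
Consequently,
$$
Q_n\le2\intO|f_n|\,d\,(h_n-\ell_n)^2\,dx+C\ell_n^2\le C\big(|\varepsilon_n|+Q_n\big)Q_n .
$$
Since $|\varepsilon_n|+Q_n\to0$, we have $Q_n=0$ for large $n$. Then $h_n$ is constant by
\eqref{eq:osc}, because $\omega_n>0$ a.e. This constant is zero, because $Q_n=0$ and
$f_n\not\equiv0$. Thus $u_n=\tilde u_n$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
If the theorem is false, then there are $\mu_n\searrow\lambda_1$ and $f_n\ge0$ such that
the number of solutions of $(P;\mu_n,f_n)$ differs from one. Here $f_n=f$ in case (ii). In
case (i) we may normalize so that $\|f_n\|_\gamma=1$ and $\intO f_n\varphi_1\,dx\ge c$. In
both cases $\{f_n\}$ is admissible. Along a subsequence $f_n\rightharpoonup f_0$ in
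$L^\gamma(\Omega)$, where $f_0\ge0$ and $f_0\not\equiv0$.

By Lemma~\ref{lem:var}~(i), $\mu_n<\lambda^*_{f_n}$ for large $n$, so a solution exists.
Hence there are two different solutions $u_n$ and $\tilde u_n$. If either sequence had a
subsequence bounded in $\W$, then Theorem~\ref{thm:reg} would produce a solution of
$(P;\lambda_1,f_0)$, contrary to Theorem~\ref{thm:res}. So both norms tend to infinity,
which contradicts Proposition~\ref{prop:two}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
By Proposition~\ref{prop:two} with $f_n=f$, there are $R,\delta>0$ such that for
$|\lambda-\lambda_1|<\delta$ at most one solution satisfies $\|\nabla u\|_p>R$. By
Lemma~\ref{lem:var}~(iii) we may decrease $\delta$ so that $\lambda_1+\delta<\lambda_f^*$
and every variational solution with $0<|\lambda-\lambda_1|<\delta$ satisfies this
inequality. Thus $u_\lambda$ exists and is the only variational solution. The remaining
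assertions follow from Lemma~\ref{lem:var}~(iii) and (iv).
\end{proof}

\section{Proofs of Theorem \ref{thm:three} and Proposition \ref{prop:any}}\label{sec:mult}

Both proofs use the following necessary condition for minimality.

\begin{lemma}\label{lem:second}
Let $p>2$ and let $u$ be a variational solution of $(P;\lambda,f)$. Then
\begin{equation}\label{eq:second}
\lambda\intO|u|^{p-2}\psi^2\,dx\le\intO|\nabla u|^{p-2}|\nabla\psi|^2\,dx
\end{equation}
for all $\psi\in C_c^\infty(\Omega)$ with $\intO f\psi\,dx=0$. In the setting of
Remark~\ref{rem:radial} the same holds for radial $\psi$.
\end{lemma}

\begin{proof}
By homogeneity, $t\mapsto H_\lambda(u+t\psi)$ has a minimum at $t=0$. This function is of
class $C^2$ because $p>2$. Its second derivative at $0$ is at most $p(p-1)$ times the
difference between the right and left sides of \eqref{eq:second}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
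{\bf Step 1: the source.}
Write $B_r$ for the ball of radius $r$ centered at the origin. Choose radii $r_n>0$ such
that
$$
r_1\le\tfrac14,\qquad r_{n+1}\le r_n^{\,n+1},\qquad \Phi\ge n\ \text{ on }(0,r_n).
$$
In particular, $r_{n+1}\le r_n/4$. Let $\zeta:[0,\infty)\to[0,1]$ be smooth, with $\zeta=1$
on $[0,\frac12]$ and $\zeta=0$ on $[1,\infty)$. Set
$$
f(x):=\sum_{k=1}^\infty\zeta\big(|x|/r_k\big).
$$
The sum is locally finite away from the origin, and
$\|f\|_\gamma\le\sum_k|B_{r_k}|^{1/\gamma}<\infty$. For $r_{n+1}\le|x|<r_n$ we have
$f(x)\le n\le\Phi(|x|)$, and $f(x)=0$ for $|x|\ge r_1$. Moreover,
\begin{equation}\label{eq:fprop}
f(x)=n\ \text{ for }\ r_{n+1}\le|x|\le\frac{r_n}2,
\qquad
\frac1{|B_{r_{n+1}}|}\int_{B_{r_{n+1}}}f\,dx\le n+2 .
\end{equation}

Fix $p>2$. We work in the radial class, see Remark~\ref{rem:radial}. For
$\lambda\in(\lambda_1,\lambda_f^*)$ let $S_\lambda$ be the non-empty set of functions
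$v=-u$, where $u$ is a radial variational solution. By Lemma~\ref{lem:var}~(iii),
Lemma~\ref{lem:asympt} applies to these solutions as $\lambda\searrow\lambda_1$, and
\eqref{eq:asympt} forces $\sigma=-1$. So we can fix
$\bar\lambda\in(\lambda_1,\lambda_f^*)$ such that $I:=(\lambda_1,\bar\lambda]$ contains no
eigenvalue and
\begin{equation}\label{eq:comparable}
\tfrac12\|v\|_p\,\varphi_1\le v\le2\|v\|_p\,\varphi_1
\quad\text{for all }\lambda\in I,\ v\in S_\lambda .
\end{equation}
Each such $v=v(r)$ is of class $C^1$ and satisfies
\begin{equation}\label{eq:flux}
r^{N-1}|v'|^{p-2}v'(r)=-\int_0^rs^{N-1}\big(\lambda v^{p-1}-f\big)\,ds .
\end{equation}

\smallskip
\noindent{\bf Step 2: a forbidden level.}
We claim that, for all large $n$,
\begin{equation}\label{eq:forbidden}
\lambda\,v(r_{n+1})^{p-1}\ne n\quad\text{for all }\lambda\in I,\ v\in S_\lambda .
\end{equation}
Suppose that $\lambda M^{p-1}=n$, where $M=v(r_{n+1})$. The constants below do not depend
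on $n$, $\lambda$ or $v$. By \eqref{eq:comparable}, $cM\le v\le CM$ in $B_{1/2}$. Hence
\eqref{eq:fprop} and \eqref{eq:flux} give
$$
|v'(r_{n+1})|^{p-1}\le Cn\,r_{n+1}\le CM^{p-1}r_{n+1}.
$$
On the interval $[r_{n+1},r_n/2]$ consider
$$
e(r):=\frac{p-1}p|v'(r)|^p+\int_M^{v(r)}\big(\lambda s^{p-1}-n\big)\,ds .
$$
The integral is non-negative and vanishes at $r=r_{n+1}$. On this interval $f=n$, so by
\eqref{eq:flux} the functions $|v'|^{p-2}v'$ and $e$ are of class $C^1$, and
$e'=-(N-1)|v'|^p/r\le0$. Therefore
\begin{equation}\label{eq:flat}
|v'(r)|\le|v'(r_{n+1})|\le CM\,r_{n+1}^{1/(p-1)}
\quad\text{for }r_{n+1}\le r\le r_n/2 .
\end{equation}
Fix a non-zero radial function $\psi_0\in C_c^\infty(\{\frac14<|x|<\frac12\})$ with zero
integral, and put $\psi(x)=\psi_0(x/r_n)$. Then $\intO f\psi\,dx=0$ by \eqref{eq:fprop}.
From \eqref{eq:second} and \eqref{eq:flat} we obtain
$$
c\,M^{p-2}r_n^N\le CM^{p-2}\,r_{n+1}^{\frac{p-2}{p-1}}\,r_n^{N-2},
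\qquad\text{and hence}\qquad
c\le r_n^{(n+1)\frac{p-2}{p-1}-2}.
$$
This is impossible for large $n$, which proves \eqref{eq:forbidden}.

\smallskip
\noindent{\bf Step 3: two minimizers.}
For large $n$ let
$$
I_n^\pm:=\big\{\lambda\in I:\ \pm\big(\lambda\,v(r_{n+1})^{p-1}-n\big)\ge0
\ \text{ for some }v\in S_\lambda\big\}.
$$
These two sets cover $I$, and they are closed in $I$ by Lemma~\ref{lem:var}~(iv). Since
$\|v\|_p\to\infty$ as $\lambda\searrow\lambda_1$, it follows from \eqref{eq:comparable}
that $I_n^+\ne\emptyset$. Also $\bar\lambda\in I_n^-$ for large $n$. As $I$ is connected,
there is $\mu_n\in I_n^+\cap I_n^-$. By \eqref{eq:forbidden}, the two corresponding
elements of $S_{\mu_n}$ are different. One of them satisfies
$\mu_n\|v\|_\infty^{p-1}\ge n$, so Lemma~\ref{lem:var}~(iv) implies $\mu_n\to\lambda_1$.
We pass to a decreasing subsequence.

\smallskip
\noindent{\bf Step 4: a third solution.}
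The $C^1$ functional $H_{\mu_n}$ has two different minimizers on the radial part of $\A$,
which is a closed affine subspace of $\W$. It satisfies the Palais--Smale condition there.
Indeed, a Palais--Smale sequence $\{w_k\}$ is bounded by coercivity. If
$w_k\rightharpoonup w$, then $w_k-w$ is tangent to the subspace, so
$\langle H_{\mu_n}'(w_k),w_k-w\rangle\to0$. Hence $w_k\to w$ by the $(S_+)$ property of
$-\Delta_p$.

By a theorem of Pucci and Serrin \cite{PS}, a $C^1$ functional on a Banach space which
satisfies the Palais--Smale condition and has two local minimizers has a third critical
point. At this point $H_{\mu_n}\ne0$, because $\mu_n$ is not an eigenvalue. Formula
\eqref{eq:wtou} now gives three different radial solutions of $(P;\mu_n,f)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:any}]
We flatten $\varphi_1$ near its maximum $M:=\max\varphi_1$. First note that
\begin{equation}\label{eq:gradmax}
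|\nabla\varphi_1|^p\le C_1(M-\varphi_1)\quad\text{in }\Omega .
\end{equation}
It is enough to check this at points $x$ where $t:=M-\varphi_1(x)$ is positive and small.
Such points stay away from $\partial\Omega$. With $\rho=t^{(p-1)/p}$, the function
$z(y)=(M-\varphi_1(x+\rho y))/t$ is non-negative in the unit ball, $z(0)=1$, and
$|\Delta_pz|\le\lambda_1M^{p-1}$. The Harnack inequality \cite{Serrin} and the interior
gradient estimate \cite{DiB} give $|\nabla z(0)|\le C$, which is \eqref{eq:gradmax}.
Note also that $|Z|=0$, by Proposition~\ref{prop:grad} with $g_1=0$.

Let $\mu_n=\lambda_1+1/n$. Choose $\tau\in(0,M)$ and $\kappa>0$, depending on $n$, so small
that $G_n:=\{\varphi_1>M-\tau\}$ has measure at most $e^{-n}$ and
\begin{equation}\label{eq:slack}
\mu_n(M-\tau)^{p-1}\ge\lambda_1M^{p-1}+C_1\kappa .
\end{equation}
Since $\int_0^\tau dt/t=\infty$, there is a smooth function $s:[0,\infty)\to[0,1]$ with
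$s=0$ near $0$, $s=1$ on $[\tau,\infty)$ and $0\le ts'(t)\le\kappa$. Put
$$
v_n(x):=\int_0^{\varphi_1(x)}s(M-t)^{\frac1{p-1}}\,dt .
$$
Then $|\nabla v_n|^{p-2}\nabla v_n=s(M-\varphi_1)|\nabla\varphi_1|^{p-2}\nabla\varphi_1$,
so in the weak sense
$$
-\Delta_pv_n=\lambda_1s(M-\varphi_1)\,\varphi_1^{p-1}+s'(M-\varphi_1)|\nabla\varphi_1|^p .
$$
By \eqref{eq:gradmax}, the right-hand side lies between $0$ and
$\lambda_1M^{p-1}+C_1\kappa$. Define
$$
f_n:=n\big(\mu_nv_n^{p-1}+\Delta_pv_n\big),\qquad u_n:=-n^{\frac1{p-1}}v_n ,
$$
so that $u_n$ solves $(P;\mu_n,f_n)$. Outside $G_n$ we have $v_n=\varphi_1$ and
$f_n=\varphi_1^{p-1}$. In $G_n$ we have $M-\tau\le v_n\le M$, so $0\le f_n\le Cn$ by
\eqref{eq:slack}. Hence $f_n\to\varphi_1^{p-1}$ in $L^\gamma(\Omega)$ for all
$\gamma<\infty$.

By Lemma~\ref{lem:var}~(i) and (iii), the problem $(P;\mu_n,f_n)$ has a variational
solution for large $n$. It differs from $u_n$. Indeed, $u_n$ and $f_n$ are non-zero
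constants in a ball around a maximum point of $\varphi_1$, so $u_n$ violates
\eqref{eq:second} for any $\psi\not\equiv0$ with zero integral supported in this ball.
\end{proof}

\appendix
\section{Picone's identity with a remainder}\label{app:picone}

For positive $v,w\in C^1(\Omega)$ let
\begin{equation}\label{eq:R}
\Pic(v,w):=|\nabla v|^p-|\nabla w|^{p-2}\nabla w\cdot\nabla\Big(\frac{v^p}{w^{p-1}}\Big).
\end{equation}
The inequality $\Pic\ge0$ is the Picone inequality of Allegretto and Huang \cite{AH}. Its
quantitative form below is also well known, and we include the short proof.

\begin{lemma}\label{lem:picone}
Put $a=\nabla v/v$ and $b=\nabla w/w$. There is $c_p>0$ such that
\begin{equation}\label{eq:remainder}
\Pic(v,w)\ge c_p\,v^p\,(|a|+|b|)^{p-2}|a-b|^2,
\end{equation}
where the right-hand side is zero if $a=b=0$. If, in addition, $v,w\in\C$ lie between two
positive multiples of $d$, then $v^p/w^{p-1}\in\W$.
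\end{lemma}

\begin{proof}
Differentiation gives $\Pic(v,w)=v^p\big(|a|^p-|b|^p-p|b|^{p-2}b\cdot(a-b)\big)$. The
eigenvalues of the Hessian of $|\xi|^p$ are at least $p\min\{1,p-1\}|\xi|^{p-2}$. By
Taylor's formula, the expression in parentheses is at least
$$
p\min\{1,p-1\}\,|a-b|^2\int_0^1(1-s)\,|b+s(a-b)|^{p-2}\,ds .
$$
For $p\le2$ use $|b+s(a-b)|\le|a|+|b|$. For $p>2$ the integral is homogeneous of degree
$p-2$ in $(a,b)$, and it is continuous and positive on the compact set $\{|a|+|b|=1\}$.
This proves \eqref{eq:remainder}. Under the additional assumption, $v^p/w^{p-1}$ has a
bounded gradient and does not exceed $Cd$, so it belongs to $\W$.
\end{proof}

\section{Integrability of a negative power of the gradient}\label{app:grad}

Damascelli and Sciunzi \cite{DSc} proved the integrability of negative powers of
$|\nabla v|$ for positive Lipschitz right-hand sides. We adapt their argument to show that
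it survives a small bounded perturbation with no regularity at all.

\begin{proposition}\label{prop:grad}
Let $p>2$, let $U\subset\R^N$ be open, and let $v\in C^1(U)$ be a weak solution of
$-\Delta_pv=g_0+g_1$ in $U$, where $g_0\in C^1(U)$ and $g_1\in L^\infty(U)$. Assume that
for some $c_0,L>0$,
$$
g_0\ge c_0,\qquad|\nabla v|+|\nabla g_0|\le L,\qquad
|g_1|\le\frac{c_0}{4N(p-1)^3}\quad\text{in }U .
$$
Then, for every $\eta\in C_c^\infty(U)$,
$$
\int_U\eta^2|\nabla v|^{2-p}\,dx\le C(N,p,c_0,L,\eta).
$$
\end{proposition}

\begin{proof}
The field $X=|\nabla v|^{p-2}\nabla v$ is continuous, and it belongs to
$W^{1,2}_{\rm loc}$ by Theorem~\ref{thm:CM}. Put $\alpha=(p-2)/(p-1)$ and
$\nu=(p-1)^{-3}$. For $\tau>0$ let
$$
\theta=(|X|^2+\tau^2)^{-\alpha/2},\qquad Y=\theta X .
$$
We claim that, with the Euclidean norm on matrices,
\begin{equation}\label{eq:algebra}
\tr(DX\,DY)\ge\nu\,\theta\,|DX|^2,\qquad|DY|\le\theta\,|DX|
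\quad\text{a.e.\ in }U .
\end{equation}
On $\{X=0\}$ both $DX$ and $DY$ vanish a.e. On the open set $\{X\ne0\}$ the gradient
$\nabla v$ is a smooth function of $X$, so $v\in W^{2,2}_{\rm loc}$ there and
$S=|\nabla v|^{p-2}D^2v$ is symmetric. At a given point choose an orthonormal basis whose
first vector is $X/|X|$. Then
$$
(DX)_{ij}=a_iS_{ij},\qquad(DY)_{ij}=\theta\,b_i\,(DX)_{ij},
$$
where $a_1=p-1$, $b_1=1-\alpha|X|^2/(|X|^2+\tau^2)\in[\frac1{p-1},1]$, and $a_i=b_i=1$ for
$i\ge2$. This gives the second inequality in \eqref{eq:algebra}, and also the first:
$$
\tr(DX\,DY)=\theta\sum_{i,j}a_ia_jb_jS_{ij}^2\ge\frac{\theta\,|S|^2}{p-1}
\ge\nu\,\theta\,|DX|^2 .
$$

For a compactly supported field $V\in W^{1,2}(U;\R^N)$ we have
$$
\int_U\tr(DX\,DV)\,dx=\int_U\dv X\,\dv V\,dx
=\int_U\big(\nabla g_0\cdot V-g_1\dv V\big)\,dx .
$$
The first equality follows from two integrations by parts for smooth $V$, and by density in
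general. Take $V=\eta^2Y$, and consider the finite quantities
$$
J=\int_U\eta^2\theta\,|DX|^2\,dx,\qquad T=\int_U\eta^2\theta\,dx .
$$
The functions $|Y|\le|X|^{1-\alpha}$ and $\theta|X|^2\le|X|^{2-\alpha}$ are bounded
independently of $\tau$. Hence \eqref{eq:algebra} and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:JT}
\nu J\le C+CJ^{1/2}+\sqrt N\,\|g_1\|_{L^\infty(U)}\,(JT)^{1/2},
\end{equation}
where $C$ depends only on $N$, $p$, $c_0$, $L$ and $\eta$. On the other hand,
$\sqrt N|DX|\ge|\dv X|\ge c_0/2$, so $T\le4NJ/c_0^2$. The last term in \eqref{eq:JT} is
therefore at most $\nu J/2$. It follows that $J$ and $T$ are bounded independently of
$\tau$. As $\tau\to0$, the function $\theta$ increases to
$|X|^{-\alpha}=|\nabla v|^{2-p}$, and monotone convergence completes the proof.
\end{proof}

\end{document}
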